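\documentclass[11pt,letterpaper]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage[text={6.5in, 8.5in}, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\title[Vorticity in $L\log L$: an elementary proof]{An elementary proof of the localized $L\log L$ bound on the vorticity in the 3D NSE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bradshaw and Gruji\'c proved that logarithmic decay of the mean oscillations of the vorticity direction keeps the vorticity of a 3D Navier-Stokes flow locally bounded in $L\log L$. This note gives an \emph{elementary} proof, by convexity and integration by parts. Hardy spaces, maximal functions and $bmo$-multipliers do not appear, and the only fact quoted about mean oscillations is the John-Nirenberg inequality. The proof does not need integrable initial vorticity, and it also applies to iterated logarithms.
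\end{abstract}

\maketitle

\section{Introduction}

\noindent The velocity $u$ and the pressure $p$ of an incompressible fluid of unit viscosity filling $\R^3$ obey the Navier-Stokes equations (3D NSE),
\[
 u_t+(u\cdot\nabla)u-\triangle u+\nabla p=0,\qquad \dv u=0,
\]
and the vorticity $\omega=\curl u$ obeys
\begin{equation}\label{vort}
 (\partial_t+u\cdot\nabla-\triangle)\,\omega=(\omega\cdot\nabla)u.
\end{equation}

Constantin \cite{Co90} bounded $\omega$ in $L^1$, uniformly in time, by following the evolution of a convex function of $\omega$. Bradshaw and Gruji\'c \cite{BrGr} improved this locally to $L\log L$ under a condition on the \emph{direction} $\xi=\omega/|\omega|$ alone: for a cut-off $\psi$, the mean oscillation of $\psi\xi$ at scale $r$ should be $O(1/|\log r|)$, uniformly in time. Their proof treats $\log|\omega|$ as a function of $x$, to be replaced by an element of $BMO$. This calls for the Hardy space Div-Curl Lemma \cite{CLMS}, the $\mathfrak h^1$--$bmo$ duality, the pointwise multiplier theorem in $bmo$, the maximal theorem, the Coifman-Rochberg theorem \cite{CoRo}, and Constantin's $L^1$-bound.

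The aim here is to prove their theorem with none of these tools. The point is that, at each time, \emph{the logarithm can be replaced by a number}. We first show that for every small $r$,
\begin{equation}\label{idea}
 \|(\psi\xi\cdot\nabla)u\|_2\le \frac{c}{|\log r|}\,\|\nabla u\|_2+\frac cr\,\|u\|_2.
\end{equation}
This bounds the absolute value of the vortex-stretching term, so only the size of the logarithm matters, and not its oscillations. Its size is effectively $\log\Lambda$, where $\Lambda\approx 1+\|\nabla\omega(t)\|_2$. For $r=\Lambda^{-1/4}$ the two logarithms cancel, and what is left is a small power of $\Lambda$, which is \emph{a priori} integrable in time.

Nothing in this argument is special to the single logarithm. Do, Farhat, Gruji\'c and Xu \cite{DFGX} extended the method of \cite{BrGr} to iterated logarithms. The Coifman-Rochberg theorem has no analogue there, and they assumed an algebraic blow-up profile to make up for it. Remark \ref{weights} removes that assumption.

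Several of the ideas have earlier sources. Depletion of the vortex stretching by coherence of $\xi$ goes back to Constantin and Fefferman \cite{CoFe}, and estimates along a Lipschitz field of directions appear in Miller \cite{Mi}. The closest relative of (\ref{idea}) is due to Gruji\'c \cite{Gr26}. He wrote the stretching factor as a commutator and, for critical point singularities, gained a logarithm in $L^{3/2,\infty}$ on small balls from the Coifman-Rochberg-Weiss theorem \cite{CRW}. We derive (\ref{idea}) from a truncated dual form of the estimate of \cite{CLMS}, which we prove from scratch. Proving such estimates by extension to a half-space is an idea of Chanillo \cite{Ch} and Lenzmann and Schikorra \cite{LeSc}. The convexity argument behind (\ref{square}) is a heat flow version of Uchiyama's lemma and of the Bellman function proof of the Carleson embedding (cf. \cite{Kn, NaTr, SlVo}). The time-integrability of $\Lambda^{2/3}$ is due to Foias, Guillop\'e and Temam \cite{FGT}, and letting a higher norm select the scale is in the spirit of Brezis and Gallou\"et \cite{BrGa}. What appears to be new is the reduction of the $L\log L$ bound to (\ref{idea}) and the estimate of \cite{FGT}.

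\section{An excursion along the heat flow}

This section proves (\ref{idea}); the 3D NSE play no role in it.

\medskip

\texttt{Mean oscillations}

Let $I(x,r)$ be the cube with center $x$ and side $r$, parallel to the axes. Write $f_I$ for the mean of $f$ over a cube $I$, and $\Omega(f,I)=\frac1{|I|}\int_I|f-f_I|$. As in \cite{BrGr},
\[
 \|f\|_{\widetilde{bmo}_\phi}=\|f\|_1+\sup_{x\in\R^3,\ 0<r<\frac12}\frac{\Omega(f,I(x,r))}{\phi(r)}.
\]
We use the John-Nirenberg inequality \cite{JoNi} in the form
\begin{equation}\label{JN}
 \frac1{|I|}\int_I|f-f_I|^2\le c\sup_{\text{cubes }J\subset I}\Omega(f,J)^2.
\end{equation}

Fix $\epsilon,r>0$ and a bounded real function $a$ such that $\Omega(a,I)\le\epsilon$ for all cubes of side at most $r$. Set $\tau=r^2/4$ and $L=\partial_s-\triangle$. For vector fields $f,g\in L^2$, denote the heat extensions by
\[
 A=e^{s\triangle}a,\qquad F=e^{s\triangle}f,\qquad G=e^{s\triangle}g.
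\]
For $s>0$, the extension of a bounded function has bounded derivatives of all orders, and $F,G$ lie in every $H^k$. This justifies the integrations by parts below. All constants in this section are absolute.

\medskip

\texttt{The variance}

The function $\sigma=e^{s\triangle}(a^2)-A^2$ satisfies
\begin{equation}\label{var}
 L\sigma=2|\nabla A|^2\qquad\text{and}\qquad 0\le\sigma\le c\,\epsilon^2\qquad\text{for }0<s\le\tau.
\end{equation}
The identity is the product rule. For the bound, fix $(x,s)$ and tile $\R^3$ by the cubes $I_n=I(x+\sqrt s\,n,\sqrt s)$, $n\in\mathbb Z^3$. Two touching tiles lie in one cube of side $2\sqrt s\le r$, so the means of $a$ over them differ by at most $16\epsilon$. Hence $|a_{I_n}-a_{I_0}|\le16\epsilon|n|$. Since $\sigma(x,s)=\min_{m\in\R}e^{s\triangle}(|a-m|^2)(x)$, the Gaussian decay of the heat kernel and (\ref{JN}) give
\[
 0\le\sigma(x,s)\le c\sum_n \frac{e^{-|n|^2/8}}{|I_n|}\int_{I_n}|a-a_{I_0}|^2
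 \le c\,\epsilon^2\sum_n e^{-|n|^2/8}(1+|n|^2)\le c\,\epsilon^2 .
\]

\medskip

\texttt{Two energy inequalities}

For every $f\in L^2$,
\begin{equation}\label{square}
 \int_0^\tau\!\!\int|\nabla F|^2\,dx\,ds\le\|f\|_2^2,\qquad
 \int_0^\tau\!\!\int|\nabla A|^2|F|^2\,dx\,ds\le c\,\epsilon^2\|f\|_2^2.
\end{equation}
The first follows by integrating $L|F|^2=-2|\nabla F|^2$. For the second, put $\rho=\epsilon^2+\sigma$. The function $(F,\rho)\mapsto|F|^2/\rho$ is convex, so the chain rule and (\ref{var}) yield
\[
 L\,\frac{|F|^2}{\rho}\le-\frac{|F|^2}{\rho^2}\,L\rho\le-\frac{|\nabla A|^2|F|^2}{c\,\epsilon^4}.
\]
Integrate this, noting that $0\le\int|F|^2/\rho\,dx\le\epsilon^{-2}\|f\|_2^2$ for every $s$.

\medskip

\texttt{Div-curl products}

If $f,g\in L^2$ satisfy $\curl f=0$ and $\dv g=0$, then
\begin{equation}\label{dc}
 \Bigl|\int a\,f\cdot g\,dx\Bigr|\le c\,\epsilon\,\|f\|_2\|g\|_2
 +\|a\|_\infty\|e^{\tau\triangle}f\|_2\|e^{\tau\triangle}g\|_2 .
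\end{equation}
Indeed, let $P(s)=\int A\,F\cdot G\,dx$. Then $P(s)\to\int a\,f\cdot g\,dx$ as $s\to0$, and $|P(\tau)|$ is at most the last term in (\ref{dc}). Since $\partial_kF_i=\partial_iF_k$ and $\dv G=0$, we have $\sum_k\partial_kF\cdot\partial_kG=\dv\bigl((F\cdot\nabla)G\bigr)$, and so
\[
 L(A\,F\cdot G)=-2\,\nabla A\cdot\nabla(F\cdot G)-2A\dv\bigl((F\cdot\nabla)G\bigr).
\]
Integrating in $x$, and moving the divergence onto $A$,
\[
 |P'(s)|\le4\int|\nabla A|\,\bigl(|F||\nabla G|+|G||\nabla F|\bigr)\,dx.
\]
By Cauchy-Schwarz and (\ref{square}), $\int_0^\tau|P'|\,ds\le c\,\epsilon\|f\|_2\|g\|_2$, which proves (\ref{dc}).

\medskip

\texttt{The derivative along the vortex lines}

\begin{proposition}\label{prop}
Let $u\in H^1(\R^3)$ be divergence-free, and let $b$ be a bounded vector field with $b\times\curl u=0$. If $\Omega(b,I)\le\epsilon$ for all cubes of side at most $r$, then
\[
 \|(b\cdot\nabla)u\|_2\le c\,\epsilon\,\|\nabla u\|_2+\frac cr\,\|b\|_\infty\|u\|_2 .
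\]
\end{proposition}

\begin{proof}
Since $b\times\curl u=\sum_j b_j(\nabla u_j-\partial_ju)$, the field $v=(b\cdot\nabla)u$ can be written in two ways,
\[
 v=\sum_jb_j\,\partial_ju=\sum_jb_j\nabla u_j .
\]
Each $\partial_ju$ is divergence-free, and each $\nabla u_j$ is curl-free. Take the orthogonal decomposition $v=f+g$ in $L^2$ with $\curl f=0$ and $\dv g=0$. Pairing $f$ with the first expression and $g$ with the second,
\[
 \|v\|_2^2=\sum_j\int b_j\,f\cdot\partial_ju\,dx+\sum_j\int b_j\,\nabla u_j\cdot g\,dx .
\]
Apply (\ref{dc}) to each term, with $a=b_j$. The fields $f$, $g$ and their heat extensions have $L^2$-norm at most $\|v\|_2$, and $\|e^{\tau\triangle}\nabla u\|_2\le\tau^{-1/2}\|u\|_2$ by Plancherel. Thus
\[
 \|v\|_2^2\le c\,\bigl(\epsilon\|\nabla u\|_2+r^{-1}\|b\|_\infty\|u\|_2\bigr)\,\|v\|_2 . \qedhere
\]
\end{proof}

\section{Setting and the result}

Let $u$ be a Leray solution on $\R^3$ with initial vorticity $\omega_0\in L^2$, and let $T$ be its first (possible) blow-up time. By the classical theory (cf. \cite{RRS}), $u$ belongs to $C([0,T);H^1)$ and to $C^\infty((0,T);H^k)$ for every $k$, and
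\begin{equation}\label{energy}
 \|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,dt'\le\|u_0\|_2^2,\qquad \|\nabla u\|_2=\|\omega\|_2 .
\end{equation}

Let $\psi\ge0$ be any test function, and $B$ a ball containing its support. Put $w=\sqrt{1+|\omega|^2}$ and $\xi=\omega/|\omega|$. Where $\omega=0$, any measurable choice of $\xi$ with $|\xi|\le1$ is allowed.

The following is \cite[Theorem 1]{BrGr}, with the hypothesis $\omega_0\in L^1$ and the further conditions on $\psi$ omitted.

\begin{theorem}\label{main}
In this setting, if
\[
 \sup_{t\in(0,T)}\|(\psi\xi)(\cdot,t)\|_{\widetilde{bmo}_{\frac1{|\log r|}}}\le K
\]
for some $K\in(0,\infty)$, then
\[
 \sup_{t\in(0,T)}\int\psi(x)\,w(x,t)\log w(x,t)\,dx<\infty .
\]
\end{theorem}

\begin{remark}
Apart from (\ref{energy}), the only \emph{a priori} bound needed is that of \cite{FGT}: for $T<\infty$,
\begin{equation}\label{fgt}
 \int_0^T\|\nabla\omega\|_2^{2/3}\,dt<\infty .
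\end{equation}
We recall its proof. Set $E=1+\|\omega\|_2^2$. Testing (\ref{vort}) with $\omega$ gives
\[
 E'+2\|\nabla\omega\|_2^2\le2\|\nabla u\|_2\|\omega\|_4^2\le c\|\omega\|_2^{3/2}\|\nabla\omega\|_2^{3/2}\le\|\nabla\omega\|_2^2+c\|\omega\|_2^6,
\]
so $-(1/E)'+E^{-2}\|\nabla\omega\|_2^2\le c\|\omega\|_2^2$. By (\ref{energy}), $E^{-2}\|\nabla\omega\|_2^2$ is integrable on $(0,T)$. Hence so is $\|\nabla\omega\|_2^{2/3}\le E^{-2}\|\nabla\omega\|_2^2+E$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may now depend on $\psi$, $K$ and $\|u_0\|_2$. Set
\[
 H(t)=\int\psi\,w\log w\,dx,\qquad \Lambda(t)=20+\|\nabla\omega(t)\|_2 .
\]
Since $H\le cE$, the function $H$ is bounded near $t=0$, and we may assume $T<\infty$.\footnote{If $T=\infty$, then $1/E(t)\ge1/E(t_0)-c\int_{t_0}^\infty\|\omega\|_2^2\,dt'$ for $t\ge t_0$. By (\ref{energy}), the right side is positive for a suitable $t_0$, so $E$ is bounded.} It suffices to bound $H'$ from above by a function integrable on $(0,T)$.

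\medskip

\texttt{evolution}

The quantity $w\log w$ is a smooth convex function of $\omega$, because $w$ is convex in $\omega$ and $y\log y$ is convex and increasing for $y\ge1$. Hence (\ref{vort}) implies
\[
 (\partial_t+u\cdot\nabla-\triangle)(w\log w)\le(1+\log w)\,\frac\omega w\cdot(\omega\cdot\nabla)u
 \le w(1+\log w)\,|(\xi\cdot\nabla)u| .
\]
Multiply by $\psi$, integrate, and move the spatial derivatives on the left onto $\psi$. By (\ref{energy}) we have $\|\triangle\psi+u\cdot\nabla\psi\|_2\le c$, and Cauchy-Schwarz gives
\begin{equation}\label{H}
 H'\le\bigl(c+\|(\psi\xi\cdot\nabla)u\|_2\bigr)\,\|w(1+\log w)\|_{L^2(B)} .
\end{equation}

\medskip

\texttt{logarithm}

If $w\le\Lambda^3$, then $1+\log w\le4\log\Lambda$. Otherwise, $1+\log w\le w\le w^2/\Lambda^3$. Since $\|w\|_{L^6(B)}\le c\Lambda$ by the Sobolev inequality,
\begin{equation}\label{log}
 \|w(1+\log w)\|_{L^2(B)}\le4\|w\|_{L^2(B)}\log\Lambda+\Lambda^{-3}\|w\|_{L^6(B)}^3\le c\sqrt E\,\log\Lambda .
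\end{equation}

\medskip

\texttt{vortex-stretching}

The field $b=\psi\xi$ is parallel to $\omega$. By the hypothesis, Proposition \ref{prop} applies to it with $r=\Lambda^{-1/4}<\frac12$ and $\epsilon=K/|\log r|=4K/\log\Lambda$. Thus
\begin{equation}\label{stretch}
 \|(\psi\xi\cdot\nabla)u\|_2\le c\,\frac{\sqrt E}{\log\Lambda}+c\,\Lambda^{1/4}.
\end{equation}

\medskip

Inserting (\ref{log}) and (\ref{stretch}) into (\ref{H}),
\[
 H'\le c\,E+c\sqrt E\,\Lambda^{1/4}\log\Lambda\le c\,\bigl(E+\Lambda^{2/3}\bigr),
\]
and the right side is integrable on $(0,T)$ by (\ref{energy}) and (\ref{fgt}).
\end{proof}

\begin{remark}\label{weights}
Let $\Phi:[1,\infty)\to[1,\infty)$ be $C^1$ and non-decreasing, with $\Phi(y^2)\le c\,\Phi(y)$, and let $\phi(r)=1/\Phi(1/r)$. The same proof shows that
\[
 \sup_{t\in(0,T)}\|\psi\xi\|_{\widetilde{bmo}_\phi}<\infty
 \qquad\text{implies}\qquad
 \sup_{t\in(0,T)}\int\psi\,w\,\Phi(w)\,dx<\infty .
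\]
To see this, replace $w\log w$ by the convex increasing function $\Theta(w)=\int_1^w\Phi(y)\,dy$, which satisfies $\Theta(w)\le w\Phi(w)\le c(1+\Theta(w))$. The condition on $\Phi$ makes it grow at most like a power of the logarithm, and gives
\[
 \Phi(w)\le c\,\Phi(\Lambda)+c\,w^2/\Lambda^3,\qquad \phi(\Lambda^{-1/4})\le c/\Phi(\Lambda).
\]
So (\ref{H})--(\ref{stretch}) hold with $\Phi(w)$ in place of $1+\log w$ and $\Phi(\Lambda)$ in place of $\log\Lambda$, and again $H'\le c(E+\Lambda^{2/3})$. Taking $\Phi$ equal to an iterated logarithm for large $y$ yields \cite[Theorem 3.1]{DFGX} without its hypothesis on the blow-up profile.
\end{remark}

\end{document}
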